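# Linear eigenvector statistics of sample covariance matrices: optimal moments, all mesoscopic scales, and a Donsker theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q=\Sigma^{1/2}XX^\top\Sigma^{1/2}$, where $X$ is an $n\times N$ matrix with independent entries, and let $F_v$ be the spectral distribution of $Q$ in a deterministic direction $v$. We prove a central limit theorem for the linear statistics of $F_v$ under a fourth moment condition, with no regularity assumption on the spectrum of $\Sigma$. In the bulk we prove it on every scale $N^{-1}\ll\eta\ll1$, for test functions of bounded variation, under $4/(1-\log_N\eta)$ moments. Neither moment exponent can be lowered. We also prove a functional limit theorem for $F_v$ itself in the uniform norm. For $\Sigma=I$ and $n\le N$ it gives Silverstein's Brownian bridge limit for every unit vector.

## 1. Introduction

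Let $X$ be an $n\times N$ matrix with independent centered entries of variance $1/N$, where $n\asymp N$. The eigenvalues $\mu_1\le\dots\le\mu_n$ of $Q=\Sigma^{1/2}XX^\top\Sigma^{1/2}$ follow the deformed Marchenko–Pastur law [15], and their linear statistics are asymptotically Gaussian [4]. The eigenvectors $\mathbf u_k$ can be studied in the same way through the *eigenvector empirical spectral distribution* (VESD)
$$F_v(x)=\sum_k (v\cdot \mathbf u_k)^2\,\mathbf 1(\mu_k\le x),\qquad \|v\|=1 .$$

For $\Sigma=I$, Silverstein proposed to test whether the eigenvectors are asymptotically Haar distributed by asking whether
$$\mathbb X_n(t)=\sqrt{n/2}\sum_{k\le nt}\big((v\cdot \mathbf u_k)^2-1/n\big)\tag{1.1}$$
converges to a Brownian bridge. The obstacle is tightness; see [2]. He proved convergence for symmetric entries and $v=(\pm1,\dots,\pm1)/\sqrt n$ [19]. Bao, Pan and Zhou [6] proved the Wigner analogue for delocalized $v$ and subexponential entries with four Gaussian moments. A bivariate version under stronger moment matching is in [7].

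For smooth test functions, Bai, Miao and Pan [3] proved a central limit theorem (CLT) under an isotropy condition on $(\Sigma,v)$. See also [16, 17, 25], and [13] for weighted traces. The closest work to ours is that of Yang [26], who found the covariance for general $\Sigma$ and $v$. His global CLT (Theorem 2.6 there) assumes $8+\epsilon$ moments, $|n/N-1|\ge\tau$, and regularity of all edges and bulk components. His local CLT (Theorem 2.8) assumes $\eta\ge N^{-1+\epsilon}$ and more than $8/(1-\log_N\eta)$ moments. Both concern test functions with a Hölder continuous derivative. The anisotropic local laws of [12], and their recent extensions [10, 14], require all moments and lose a factor $N^\epsilon$, so they do not give the results below.

Our contributions are the following.

- The global CLT holds under four moments, without regularity of the spectrum of $\Sigma$ (Theorem 2.2).
- In the bulk, the local CLT holds whenever $N\eta\to\infty$, for test functions of bounded variation, under $4/(1-\log_N\eta)$ moments (Theorem 2.3). The exponents in both theorems are optimal (Proposition 2.6).
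- The centered VESD satisfies a Donsker theorem under four moments (Theorem 2.4). This gives the rate $O_{\mathbb P}(N^{-1/2})$, to be compared with the almost sure rate $N^{-1/2+\epsilon}$ under eight moments in [24]. It also gives the limit of (1.1) for every $v$ (Corollary 2.5).

We do not treat mesoscopic windows at an edge or outside the spectrum, where the limit in [26, Theorem 2.8] is zero.

Section 2 states the results, Section 3 collects tools, and Section 4 outlines the argument. Sections 5 and 6 estimate resolvents, and Section 7 passes to general functions.

**Conventions.** The product $u\cdot u'=u^\top u'$ is bilinear. We write $\|\cdot\|$ for Euclidean and operator norms, $|\cdot|_\gamma$ for $\ell^\gamma$ norms, $\|\cdot\|_\gamma$ for $L^\gamma(\mathbb P)$ norms, and $\ell=\log N$. Constants $c,C$ do not depend on $N$, and $N$ is large. For random vectors, $A_N\approx A'_N$ means that $A_N'$ is tight and $\mathbb E\varphi(A_N)-\mathbb E\varphi(A_N')\to0$ for every bounded Lipschitz $\varphi$.

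## 2. Definitions and main results

### 2.1. The model

The following is assumed throughout.

**Assumption 2.1.** The entries $x_{ik}$ of $X$ are real and independent, with mean $0$ and variance $1/N$. The matrix $\Sigma$ is deterministic and real symmetric. For a constant $\tau>0$ we have $n\le N/\tau$, $0\le\Sigma\le\tau^{-1}$ and $\operatorname{tr}\Sigma\ge\tau N$.

For $2<p\le4$ we use the condition

$(\mathrm M_p)$: the variables $|\sqrt N x_{ik}|^p$ are uniformly integrable over $i,k,N$.

If the $\sqrt Nx_{ik}$ share one fixed law, $(\mathrm M_p)$ says that its $p$-th moment is finite. The vectors $v,v_j$ are always deterministic real unit vectors and may depend on $N$.

### 2.2. Resolvents and limiting law

For $z\in\mathbb C_+$, let $m=m(z)\in\mathbb C_+$ solve $1/m=-z+N^{-1}\operatorname{tr}\Sigma(1+m\Sigma)^{-1}$. This function extends continuously to $\mathbb R\setminus\{0\}$ [20], and we put $\rho=\pi^{-1}\operatorname{Im}m$ there. Define
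$$b=-zm,\qquad M=(b\Sigma-z)^{-1},\qquad g=N^{-1}\operatorname{tr}\Sigma M,\qquad\text{so that } b=(1+g)^{-1}.$$
The function $v^\top Mv$ is the Stieltjes transform of a probability distribution $F_{c,v}$ on $[0,C]$. Set
$$D_v=F_v-F_{c,v},\qquad W_v(z)=v^\top\big((Q-z)^{-1}-M\big)v,\qquad U_v(z)=\operatorname{Im}v^\top Mv,$$
$$Z_{\eta,E}(v,f)=\sqrt{N/\eta}\int f\Big(\frac{x-E}\eta\Big)\,dD_v(x).$$

We extend functions of $z$ to the lower half-plane by conjugation. Put
$$\mathsf w(z,v)=\sqrt b\,\Sigma^{1/2}Mv,\qquad h(z_1,z_2)=\frac{b_1b_2}N\operatorname{tr}\Sigma M_1\Sigma M_2,\qquad \kappa_i=\frac1N\sum_k(N^2\mathbb Ex_{ik}^4-3),$$
where a subscript $j$ means evaluation at $z_j$. With $\mathsf w^{(j)}=\mathsf w(z_j,v_j)$, let
$$\Gamma(z_1,v_1;z_2,v_2)=\sum_i\kappa_i(\mathsf w^{(1)}_i\mathsf w^{(2)}_i)^2+\frac{2(\mathsf w^{(1)}\cdot\mathsf w^{(2)})^2}{1-h(z_1,z_2)}.\tag{2.1}$$
The equation for $m$ gives $1-h=m_1m_2(z_1-z_2)/(m_1-m_2)$, so $\Gamma$ is the kernel $\widehat\alpha+\widehat\beta$ of [26]. By Lemma 3.1 there is a centered Gaussian field $\mathcal W_v(z)$, analytic in $z$, with $\mathcal W_v(\bar z)=\overline{\mathcal W_v(z)}$ and $\mathbb E\mathcal W_{v_1}(z_1)\mathcal W_{v_2}(z_2)=\Gamma$. We define
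$$\mathscr G(v,f)=\lim_{\epsilon\downarrow0}\frac1\pi\int f(x)\operatorname{Im}\mathcal W_v(x+i\epsilon)\,dx .$$
Section 7 shows that this limit exists in $L^2$ for the functions we use.

### 2.3. Main results

**Theorem 2.2 (global scale).** Assume $(\mathrm M_4)$ and fix $a\in(0,1)$. Let $f_1,\dots,f_l\in C^1(\mathbb R)$ vanish at infinity and have bounded, uniformly $a$-Hölder derivatives. Then
$$(Z_{1,0}(v_j,f_j))_{j\le l}\approx(\mathscr G(v_j,f_j))_{j\le l}.$$

This contains [26, Theorem 2.6]. It allows spikes, cusps, singular $\Sigma$, and $n=N$.

**Theorem 2.3 (mesoscopic scales).** Assume $(\mathrm M_p)$ for some $p\in(2,4]$. Let $E\in[\tau,\tau^{-1}]$ satisfy $\rho(E)\ge\tau$, and suppose that
$$\eta\to0,\qquad N\eta\to\infty,\qquad N\eta=O(N^{2-4/p}).\tag{2.2}$$
Let $f_1,\dots,f_l$ be left-continuous, compactly supported and of bounded variation. Then $(Z_{\eta,E}(v_j,f_j))_j\approx(\mathscr G_j)_j$, a centered Gaussian vector with
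$$\mathbb E\mathscr G_i\mathscr G_j=\frac{2\rho(E)}{E^2}\Big(v_i^\top\frac{\Sigma}{|1+m(E)\Sigma|^2}v_j\Big)^2\int f_if_j .\tag{2.3}$$

The inequality $N\eta\le N^{2-4/p}$ is the same as $p\ge4/(1-\log_N\eta)$. For $p=4$ every mesoscopic scale is allowed.

**Theorem 2.4 (Donsker theorem).** Assume $(\mathrm M_4)$. Let $J$ be a fixed compact interval, and suppose that
$$U_v(z)\le C\operatorname{Im}g(z),\qquad |g(z)|\le C|z|^{-1/2}\tag{2.4}$$
whenever $\operatorname{dist}(\operatorname{Re}z,J)\le\tau$ and $0<\operatorname{Im}z\le\tau$. Then $\sqrt ND_v$ is $C$-tight on $J$, that is, bounded in probability and asymptotically equicontinuous in the uniform norm. Moreover, for $x_1,\dots,x_l\in J$,
$$(\sqrt ND_v(x_j))_j\approx(\mathscr G(v,\mathbf 1_{(-\infty,x_j]}))_j .$$

Away from $z=0$, the second bound in (2.4) is automatic by Lemma 3.1. The first then follows from $\|(1+m\Sigma)^{-1}\|\le C$, which holds under the regularity assumption of [26].

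**Corollary 2.5.** Assume $(\mathrm M_4)$, $\Sigma=I$, $n\le N$, $n/N\to d>0$ and $\sum_i\kappa_iv_i^4\to0$. Let $\mathbb B$ be a Brownian bridge and $F_d$ the Marchenko–Pastur distribution function. Then $\sqrt{n/2}\,D_v\Rightarrow\mathbb B\circ F_d$ in the uniform norm on $\mathbb R$, and $\mathbb X_n\Rightarrow\mathbb B$ for any choice of eigenbasis.

The condition on $v$ holds for every unit vector if $N^2\mathbb Ex_{ik}^4=3$. It holds for all entry distributions if $|v|_\infty\to0$. For $d>1$ and entries with one fixed law, the first conclusion remains true, because the nonzero eigenvalues stay away from $0$ [5].

**Proposition 2.6 (optimality).** Let $p\in(2,4)$. Suppose that $\eta=1$ or $\eta\to0$, and that $N\eta\gg N^{2-4/p}$. Take $\Sigma=I$ and $n/N\to1/2$. There are matrices $X$ satisfying $(\mathrm M_p)$ and a function $f\in C_c^\infty$ such that $Z_{\eta,2}(e_1,f)$ is not tight.

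The condition $N\eta\to\infty$ is also needed. Indeed, $Z_{\eta,E}(v,f)\ge-C\sqrt{N\eta}$ in the bulk when $f\ge0$.

The limit laws come from a CLT for resolvents on the domain
$$\mathbf D_\omega=\{z\in\mathbb C_+:\ \omega\le|z|\le\omega^{-1},\ \operatorname{Im}m\ge\omega,\ \operatorname{Im}(zm)\ge\omega\}.$$

**Theorem 2.7.** Assume $(\mathrm M_p)$ and $1\ll N\eta=O(N^{2-4/p})$. Let $z_1,\dots,z_l\in\mathbf D_\omega$ satisfy $\operatorname{Im}z_j\asymp\eta$ and $|z_i-z_j|=O(\eta)$. Then $(\sqrt{N\eta}\,W_{v_j}(z_j))_j\approx(\sqrt\eta\,\mathcal W_{v_j}(z_j))_j$. If $p<4$, the $\kappa_i$ in (2.1) are replaced by $0$.

## 3. Basic tools

By rescaling we assume $\|\Sigma\|\le1$. Fix $z\in\mathbb C_+$ with $\operatorname{Im}z=\eta$. Let $x_k$ be the $k$-th column of $X$, and let $\mathbb E_k,\mathbb P_k$ denote integration over $x_k$ given the earlier columns. Put $Q_k=\sum_{l\le k}\Sigma^{1/2}x_lx_l^\top\Sigma^{1/2}$ and
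$$R_k=\big(Q_k+(1-\tfrac kN)b\Sigma-z\big)^{-1},\qquad S_k=\big(Q_{k-1}+(1-\tfrac kN)b\Sigma-z\big)^{-1}.$$
Thus $R_0=M$ and $R_N=(Q-z)^{-1}$. We follow the quantities
$$\mathsf B_k=b\Sigma^{1/2}R_k\Sigma^{1/2},\qquad G_k=N^{-1}\operatorname{tr}\mathsf B_k-bg,\qquad \mathsf w_k(u)=\sqrt b\,\Sigma^{1/2}R_ku,$$
where $u$ is a real vector. The control parameters are
$$\theta=-\frac{\operatorname{Im}b}{|b|}=|b|\operatorname{Im}g,\quad s_k=\frac{N\eta}{|b|}+(N-k)\theta,\quad s=s_N,\quad \lambda=\frac{s_0}N,\quad\Psi^2=\frac N{s_0s}.$$
Within step $k$ we write $x=x_k$, $L=\sqrt b\,\Sigma^{1/2}S_k$, $w=w_k(u)=Lu$, and
$$B=b\Sigma^{1/2}S_k\Sigma^{1/2},\quad P=|b|\Sigma^{1/2}(\operatorname{Im}S_k)\Sigma^{1/2},\quad\vartheta=\frac{\operatorname{tr}P}N,\quad \xi=x^\top Bx-bg,\quad\bar\xi=\frac{\operatorname{tr}B}N-bg.$$

The Ward identity gives $\operatorname{Im}S_k\ge(|b|s_k/N)S_k^*\Sigma S_k$. Therefore
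$$\|w\|^2\le\frac N{s_k}\operatorname{Im}u^\top S_ku,\quad B^*B\le\frac N{s_k}P,\quad\|P\|\le\|B\|\le\frac N{s_k},\quad\|B\|_{HS}^2\le\frac{N^2\vartheta}{s_k}.\tag{3.1}$$
The same bounds hold with $R_k$ in place of $S_k$. Since $1+\xi=b(1+x^\top\Sigma^{1/2}S_k\Sigma^{1/2}x)$, we also have
$$|1+\xi|\ge x^\top Px\ge (s_k/N)\|Bx\|^2.\tag{3.2}$$

The Sherman–Morrison formula and the resolvent identity give
$$R_k-R_{k-1}=L^\top\mathcal KL,\qquad \mathcal K=\frac IN-\frac{xx^\top}{1+\xi}-\frac{\mathsf B_{k-1}}{N^2}.\tag{3.3}$$
So the increments of $\mathsf w_k$, $\mathsf B_k$ and $G_k$ are $B\mathcal Kw$, $B\mathcal KB$ and $N^{-1}\operatorname{tr}\mathcal KB^2$. Omitting the middle term of $\mathcal K$ in (3.3) gives $S_k-R_{k-1}$. Hence, for $s\ge4$,
$$|u^\top(S_k-R_{k-1})u'|\le\tfrac2N\|w_k(u)\|\|w_k(u')\|,\qquad\|w_k-\mathsf w_{k-1}\|\le\tfrac2{s_k}\|w_k\|,\qquad|\bar\xi-G_{k-1}|\le\tfrac{2\vartheta}{s_k},$$
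$$\operatorname{Im}u^\top S_ku\le2\operatorname{Im}u^\top R_{k-1}u,\qquad\vartheta\le(1+4/s_k)(\theta+|G_{k-1}|).\tag{3.4}$$

**Lemma 3.1.**

1. We have $h(z,\bar z)\le1-s/s_0$, $|b|\le C$ and $|b|^{-1}\le C(1+|z|^{-1})$.
2. We have $\Psi^2\le(N\eta\operatorname{Im}g)^{-1}$ and $\Psi\le C/(\sqrt N\eta)$. If $\eta\le2$ and $s\ge1$, then $\lambda\le C$, $s^{-1}\le C\Psi^2$, $\sum_{l\le k}s_l^{-2}\le2N/(s_0s_k)$ and $\sum_k\lambda/s_k\le C\ell$.
3. The field $\mathcal W$ exists, and $\|\mathcal W_v(z)\|_2\le C\sqrt NU_v\Psi$.
4. On $\mathbf D_\omega$ we have $\|M\|\le C$, $s_k\asymp N\eta+N-k$ and $\operatorname{Re}h(z_1,z_2)\le1-c$. Every fixed $z\in\mathbb C_+$ lies in some $\mathbf D_\omega$ with $\omega$ independent of $N$.

*Proof.* (1) By (3.1), $h(z,\bar z)=\|\mathsf B_0\|_{HS}^2/N\le N\theta/s_0=1-s/s_0$. Hence $|1-b|^2=|bg|^2\le n/N$. If $|b|\le|z|/2$, then $|b|^{-1}=|1+g|\le1+C/|z|$.

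(2) Use $s_0\ge\max(N\theta,s)$, part (1), and $\sum_{l\le k}(s_{l-1}s_l)^{-1}=k/(s_0s_k)$.

(3) Write $\Gamma$ as
$$\sum_i(\kappa_i+2)(\mathsf w_i^{(1)}\mathsf w_i^{(2)})^2+2\sum_{i\ne j}\mathsf w^{(1)}_i\mathsf w^{(1)}_j\mathsf w^{(2)}_i\mathsf w^{(2)}_j+2(\mathsf w^{(1)}\cdot\mathsf w^{(2)})^2\sum_{j\ge1}h^j .$$
Since $\kappa_i\ge-2$, each term is the bilinear product of an analytic vector function at $(z_1,v_1)$ with the same function at $(z_2,v_2)$. Pairing these vectors with independent standard Gaussians gives $\mathcal W$. Its variance is at most $C\|\mathsf w\|^4s_0/s$, and $\|\mathsf w\|^2\le NU_v/s_0$.

(4) For an eigenvalue $\sigma$ of $\Sigma$ we have $|b\sigma-z|\ge\max(c\sigma,|z|-C\sigma)\ge c$. The numbers $a_j=m_j\sigma/(1+m_j\sigma)$ satisfy $\operatorname{Im}a_j\ge c\sigma$ and $\operatorname{Re}a_1a_2\le|a_1a_2|-\operatorname{Im}a_1\operatorname{Im}a_2$. Sum over $\sigma$, and use (1) and $\operatorname{tr}\Sigma^2\ge cN$. The last claim follows from $\operatorname{Im}m\ge\eta|m|^2$ and the bound $\operatorname{Im}g\ge c\eta$ for bounded $z$. ∎

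**Lemma 3.2.** Let $\Theta=x^\top B^2x/N$. If $|\mathbb E_k\xi|\le1/2$ and $\operatorname{Var}_k\xi+s_k^2\operatorname{Var}_k\Theta\le\sigma^2$, then
$$\Big|\mathbb E_k\frac\Theta{1+\xi}-\frac{\mathbb E_k\Theta}{1+\mathbb E_k\xi}\Big|\le\frac{C\sigma^2}{s_k},\qquad\operatorname{Var}_k\frac\Theta{1+\xi}\le\frac{C\sigma^2}{s_k^2}.$$

*Proof.* By (3.2), $|\Theta/(1+\xi)|\le1/s_k$. With $\beta=(1+\mathbb E_k\xi)^{-1}$ and $\xi^\circ=\xi-\mathbb E_k\xi$,
$$\frac\Theta{1+\xi}=\beta\Theta-\beta\xi^\circ\frac\Theta{1+\xi}=\beta\Theta-\beta^2\xi^\circ\Theta+(\beta\xi^\circ)^2\frac\Theta{1+\xi}.$$
The first identity bounds the variance and the second bounds the mean. ∎

We use the martingale inequalities of Burkholder and Rosenthal and the martingale CLT [11], and the following standard facts [8, 18].

- Scalar martingale differences satisfy $\mathbb E|\sum d_k|^r\le C\sum\mathbb E|d_k|^r$ for $1\le r\le2$. Vector-valued ones satisfy $\mathbb E|\sum d_k|_4^2\le C\sum\mathbb E|d_k|_4^2$.
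- For independent centered pairs $(y_i,y_i')$ and $\gamma\ge2$, we have $\|w\cdot y\|_\gamma\le C\|w\|\max\|y_i\|_\gamma$ and
$$\Big\|\sum_{i\ne j}A_{ij}y_iy_j'\Big\|_\gamma\le C\|A\|_{HS}\max\|y_i\|_\gamma\max\|y_j'\|_\gamma.\tag{3.5}$$
In particular, $\operatorname{Var}(x^\top Ax)\le C\|A\|_{HS}^2/N^2$ under $(\mathrm M_4)$.
- For independent centered $y_i$ and vectors $a_i$ in a Hilbert space,
$$\Big\|\sum a_iy_i\Big\|_\gamma\le C_\gamma\Big(\big(\sum\|a_i\|^2\mathbb Ey_i^2\big)^{1/2}+\max\|a_i\|\|y_i\|_\infty\Big).\tag{3.6}$$

Finally, with $\mathring x=x-\mathbb E_kx$ and $w=w_k(v)$, put
$$\Delta_k^{\rm o}=\sum_{i\ne j}w_iw_j\mathring x_i\mathring x_j,\qquad\Delta_k^{\rm d}=\sum_iw_i^2(\mathring x_i^2-\mathbb E_k\mathring x_i^2).$$

## 4. Overview of the proof

The sequence $R_k$ replaces the deterministic matrix $b\Sigma$ by the samples, one at a time. By (3.3), $v^\top R_kv$ is nearly a martingale, with increments $-\Delta_k^{\rm o}-\Delta^{\rm d}_k$. The off-diagonal part has as many moments as the entries, and it carries the mesoscopic limit. The diagonal part has half as many. In the bulk its sum has size at most $N^{2/p-1}$, and comparing this with $(N\eta)^{-1/2}$ gives (2.2).

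Section 5 bounds $W_v$ relative to $U_v$, whose integral along every horizontal line is $\pi$. This is why no regularity of $\Sigma$ is needed. Section 6 allows $p<4$ by revealing the columns with large entries first, while the resolvent is still bounded.

Several ideas are borrowed. Adding rank-one terms and following characteristics goes back to [15]. Martingales along characteristics give a local semicircle law in [23], and a continuous flow with source in $\operatorname{span}(I,\Sigma)$ is used in [14]. Conditioning on the positions of large entries is used in [1]. Section 7 uses Pleijel's smoothing, as in [9], and a Littlewood–Paley decomposition, as in [21].

## 5. A relative local law under four moments

We write $W=W_v(z)$ and $U=U_v(z)$.

**Proposition 5.1.** Assume $(\mathrm M_4)$ and fix $c_0>0$. Uniformly in $v$, and in $z$ with $\eta\le2$ and $\Psi\le N^{-c_0}$, we have $\min(|W|/U,1)\le\zeta_1+\zeta_2+\zeta_3$. Here the $\zeta_j\ge0$ are Borel functions of $(z,X)$, and
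$$\|\zeta_1\|_4\le C\Psi,\qquad\|\zeta_2\|_2\le C(\sqrt N/s_0+\Psi^{9/8}),\qquad\mathbb E\zeta_3=o(\Psi^2).$$
In particular, $\mathbb E\min(|W|,U)\le CU\Psi$.

*Proof.* Note that $s\ge cN^{2c_0}$.

**Step 1: the trace.** Let $T_1$ be the first $k$ with $|G_k|>\lambda/\ell$. On $\{k\le T_1\}$, (3.4) gives $\vartheta\le\theta+C\lambda/\ell\le C\lambda$ and $|\bar\xi|\le1/8$. Lemma 3.2 applies with $\sigma^2=C\lambda/s_k$, and $|\mathbb E_k\Theta|\le\vartheta/s_k$. So $G_k-G_{k-1}$ has conditional variance at most $C\lambda/s_k^3$. Its conditional mean has modulus at most
$$a_k|G_{k-1}|+C\lambda/s_k^2,\qquad a_k=(\theta+C\lambda/\ell)/s_k .$$
By Doob's inequality and Lemma 3.1(2), $\mathfrak g_k=\|\max_{l\le k\wedge T_1}|G_l|\|_2$ satisfies $\mathfrak g_k\le C/s_k+\sum_{l\le k}a_l\mathfrak g_{l-1}$. Since $1+\theta/s_l=s_{l-1}/s_l$, we have $\prod_{j<l\le k}(1+a_l)\le Cs_j/s_k$. Gronwall's inequality gives
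$$\mathfrak g_k\le C\ell/s_k,\qquad\mathbb P(T_1\le N)\le C\ell^4\Psi^4.\tag{5.1}$$

**Step 2: small denominators.** Let $k\le T_1$ and $\mathcal A=\{|\xi|\le1/2\}$. By Chebyshev's inequality, $\mathbb P_k(\mathcal A^c)\le C\lambda/s_k$. We construct an event $\mathcal E_k\subset\mathcal A^c$ such that
$$\mathbb P_k(\mathcal E_k)=o(s_k^{-2}),\qquad\mathbb E_k\frac{|w\cdot x|^2}{|1+\xi|}\mathbf 1_{\mathcal A^c\setminus\mathcal E_k}=o\Big(\frac{\|w\|^2}{Ns_k}\Big).\tag{5.2}$$

In this step $x_i$ denotes a coordinate of $x$. Put $\beta_i^2=NP_{ii}/s_k$, so that $|B_{ii}|\le\beta_i\le N/s_k$. Let $\mathcal L_i=\{\beta_ix_i^2>1/100\}$. Uniform integrability gives
$$\mathbb P_k(\mathcal L_i)=o(P_{ii}/(Ns_k)),\qquad\sum_i\mathbb P_k(\mathcal L_i)=o(\vartheta/s_k).$$
With $x'=x-x_ie_i$, let $\mathcal N_i$ be the event that $x'^\top Px'<\vartheta/2$ or $(Px')_i^2>\vartheta P_{ii}/8$. It is independent of $x_i$. The form $x'^\top Px'$ has mean at least $\vartheta-1/s_k$ and variance at most $C\vartheta/s_k$, and $\mathbb E_k(Px')_i^2\le P_{ii}/s_k$. Hence $\mathbb P_k(\mathcal N_i)\le C/(s_k\vartheta)$. Outside $\mathcal N_i$,
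$$|1+\xi|\ge x^\top Px\ge\tfrac12P_{ii}x_i^2+\tfrac14\vartheta .$$

Let $\mathcal E_k$ be the part of $\mathcal A^c$ on which no $\mathcal L_i\setminus\mathcal N_i$ occurs. The expectation in (5.2) is at most
$$\sum_i\mathbb P_k(\mathcal L_i)\Big(\frac{4|w_i|^2}{P_{ii}}+\frac{8\|w\|^2}{N\vartheta}\Big),$$
which has the required size. Also $\sum_i\mathbb P_k(\mathcal L_i\cap\mathcal N_i)=o(s_k^{-2})$.

It remains to bound the probability of $\mathcal A^c\cap\bigcap_i\mathcal L_i^c$. On this event one of the following holds:
$$\Big|\sum_iB_{ii}(x_i^2\mathbf 1_{\mathcal L_i^c}-1/N)\Big|>\frac14,\qquad\Big|\sum_{i\ne j}B_{ij}x_ix_j\Big|>\frac18 .$$
The first sum has mean and variance $O(1/s_k)$, and its centered summands are bounded by $1/50$. Bennett's inequality gives probability $O(s_k^{-3})$. For the second sum, split each $x_i$ into centered parts at the level $\ell/\sqrt N$. By (3.5), the form in the bounded parts has $L^6$ norm $O(\ell^2s_k^{-1/2})$, and the remainder has $L^4$ norm $o(s_k^{-1/2})$. This proves (5.2).

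**Step 3: delocalization of $w_k$.** Let $T$ be the minimum of $N$, $T_1$, the first $k$ at which $\mathcal E_k$ occurs, and the first $k$ with $|v^\top(R_k-M)v|>U$. From now on every $k$-th term carries the factor $\mathbf 1_{k\le T}$. Then $\|w_k\|\le2\omega_k$, where $\omega_k^2=NU/s_k$. Put
$$\psi=1-\frac{\mathbf 1_{\mathcal A}}{1+\xi},\qquad\varrho_k=|G_{k-1}|+\sqrt{\lambda/s_k}.$$
We have $|\psi|\le C\min(|\xi|,1)$ and $\mathbb E_k|\xi|^2\le C\varrho_k^2$. By (5.1) and Cauchy–Schwarz, $\sum_k\mathbb E\varrho_k/s_k\le C\ell\Psi$.

Outside $\mathcal E_k$,
$$\mathsf w_k-\mathsf w_{k-1}=\Big[\frac{Bw}N-(1-\psi)(w\cdot x)Bx\Big]-\frac{(w\cdot x)Bx}{1+\xi}\mathbf 1_{\mathcal A^c\setminus\mathcal E_k}-\frac{B\mathsf B_{k-1}w}{N^2}.$$
The conditional mean of the bracket is $B\,\mathbb E_k[\psi(w\cdot x)x]$. Testing against unit vectors and using Hölder's inequality bounds its norm by $C\omega_k\varrho_k/s_k$. By (3.2), (5.2) and Cauchy–Schwarz, the last two terms have expected norm at most $C\omega_k\varrho_k/s_k$. Next,
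$$\mathbb E_k|Bx|_4^4\le CN^{-2}\sum_i\|Be_i\|^4\le CN^2\lambda/s_k^3 .$$
So the centered bracket has mean square $\ell^4$ norm at most $C\omega_k^2\sqrt\lambda\,s_k^{-3/2}$.

The $\ell^4$ martingale inequality and (3.4) now give $\mathbb E|w_k-\mathsf w_0|_4\le C\omega_k\ell\Psi^{1/2}$. Since $|w_k-\mathsf w_0|_4\le C\omega_k$, we get $\mathbb E|w_k|_4^4\le C\omega_0^4+C\omega_k^4\ell\Psi^{1/2}$. Consequently
$$\sum_k\mathbb E|\Delta_k^{\rm d}|^2\le CN^{-2}\sum_k\mathbb E|w_k|_4^4\le CU^2(N/s_0^2+\ell\Psi^{5/2}).\tag{5.3}$$

**Step 4: the decomposition.** By (3.3),
$$v^\top(R_k-R_{k-1})v=-\Delta_k^{\rm o}-\Delta_k^{\rm d}+(w\cdot x)^2\psi-\frac{(w\cdot x)^2}{1+\xi}\mathbf 1_{\mathcal A^c}+O(U/s_k^2).\tag{5.4}$$
Let $\zeta_1=|\sum\Delta^{\rm o}_k|/U$. Burkholder's inequality and (3.5) give $\|\zeta_1\|_4\le C\Psi$.

Let $\zeta_3$ be the indicator that $T_1\le N$ or that some $\mathcal E_k$ with $k\le T$ occurs, plus $U^{-1}\sum_k|w\cdot x|^2|1+\xi|^{-1}\mathbf 1_{\mathcal A^c\setminus\mathcal E_k}$. By (5.1) and (5.2), $\mathbb E\zeta_3=o(\Psi^2)$.

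Let $U\zeta_2$ be the modulus of the sum of the remaining terms in (5.4). When the indicator in $\zeta_3$ vanishes, $\min(|W|,U)\le|v^\top(R_T-M)v|$. This proves the asserted inequality.

To bound $\zeta_2$, it remains to treat $(w\cdot x)^2\psi$. Since $(w\cdot x)^2=\Delta^{\rm d}_k+\Delta^{\rm o}_k+w\cdot w/N$,
$$\mathbb E_k|(w\cdot x)^2\psi|^2\le C\mathbb E_k|\Delta_k^{\rm d}|^2+CU^2\varrho_k/s_k^2 .$$
The last term has total expectation $O(U^2\Psi^3)$.

For the conditional mean, put $\varphi(t)=\min(|t|,|t|^2)$ and $\xi^\circ=\xi-\bar\xi$. Then $|\psi-\xi^\circ|\le C(|\bar\xi|+\varphi(\xi^\circ))$. Direct expansion gives
$$\mathbb E_k(w\cdot x)^2\xi^\circ=\frac{2w^\top Bw}{N^2}+O\Big(N^{-2}\sum_i|w_i|^2|B_{ii}|\Big)=O(U/s_k^2).$$
We split $|w\cdot x|^2$ in $\mathbb E_k|w\cdot x|^2\varphi(\xi^\circ)$ into two parts. The off-diagonal part contributes at most $C(U/s_k)(\lambda/s_k)^{3/4}$, by Hölder's inequality and $\varphi^{4/3}\le|t|^2$. For the diagonal part, write
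$$\xi^\circ=\xi^{(i)}+B_{ii}(x_i^2-1/N)+2x_i(Bx')_i,$$
with $\xi^{(i)}$ independent of $x_i$. Bound $\varphi$ by the square on the first and third terms, and by the modulus on the second. This gives $\mathbb E_kx_i^2\varphi(\xi^\circ)\le C/(Ns_k)$. Altogether,
$$|\mathbb E_k(w\cdot x)^2\psi|\le C\frac U{s_k}\Big(|G_{k-1}|+\frac1{s_k}+\Big(\frac\lambda{s_k}\Big)^{3/4}\Big).$$
By (5.1), Hölder's inequality and Lemma 3.1(2), the sum over $k$ has $L^2$ norm $O(U\ell\Psi^{3/2})$. With (5.3), this bounds $\zeta_2$. ∎

## 6. CLT for resolvents

We prove Theorem 2.7 together with the following bound.

**Proposition 6.1.** Assume $(\mathrm M_p)$. There are a constant $C_0$ and an event $\Omega$, independent of $z$ and with $\mathbb P(\Omega)\to1$, such that
$$\mathbb E\mathbf 1_\Omega\min(|W_v(z)|,1)\le C(N\eta)^{-1/2}$$
uniformly for $z\in\mathbf D_\omega$ with $C_0\le N\eta=O(N^{2-4/p})$.

Set $r=p/2$ and $\alpha=(r-1)^2/20$, and let
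$$q=N^{-\alpha},\quad K=N^{\alpha/10},\quad\phi_0=N^{1-r+4\alpha},\quad\phi=N^{1-r+6\alpha},\quad\varepsilon_k=s_k^{-\alpha/8}.$$
The assumption on $\eta$ gives
$$\phi\ell^2\ll N^{1/r-1}\le Cs^{-1/2}.\tag{6.1}$$

### 6.1. Heavy columns

Call an entry *large* if $|x_{ik}|>q$. This has probability $O(\phi_0/N)$. Call a column *heavy* if it contains a large entry, and *light* otherwise.

Given the positions of the large entries and the values of all heavy columns, the light columns have independent entries, bounded by $q$, with
$$|\mathbb Ex_{ik}|+|\mathbb Ex_{ik}^2-1/N|\le C\phi_0/N,\qquad\mathbb E|x_{ik}|^p+\mathbb Ex_{ik}^4\le CN^{-r}.\tag{6.2}$$
In particular, the mean vector $\mu$ of a light column has norm $O(\phi_0N^{-1/2})$.

For $1\le t\le CN$, call a matrix $A$ *$t$-admissible* if $\|A\|\le CN/t$, $\|A\|_{HS}^2\le CN^2/t$, its entries are $O(K)$, and its rows and columns have squared norms $O(KN/t)$.

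**Lemma 6.2.** Let $x$ be a light column and let $A$ be $t$-admissible. Then $x^\top Ax-N^{-1}\operatorname{tr}A=\xi_A^\circ+\xi_A'$, where $\xi_A^\circ=\mathring x^\top A\mathring x-\mathbb E\mathring x^\top A\mathring x$. For every fixed $\gamma\ge2$,
$$\mathbb E|\xi_A^\circ|^2\le C(t^{-1}+\phi),\qquad\|\xi_A^\circ\|_\gamma\le C_\gamma t^{-\alpha/2},\qquad\|\xi'_A\|_\gamma\le C_\gamma K\phi_0 .$$

*Proof.* The variance is at most $C\|A\|_{HS}^2/N^2+CK^2N^{1-r}$. The remainder is
$$\xi_A'=\sum_iA_{ii}(\operatorname{Var}x_i-1/N)+\mu^\top(A+A^\top)\mathring x+\mu^\top A\mu,$$
which is bounded using (6.2) and (3.6). By (3.6), the diagonal part of $\xi_A^\circ$ has $L^\gamma$ norm $O(Kq)$.

Let $A'$ be the off-diagonal part of $A$, and let $y$ be an independent copy of $\mathring x$. Decoupling [8] and (3.6) give
$$\|\mathring x^\top A'\mathring x\|_\gamma\le CN^{-1/2}\big\||A'y|_2\big\|_\gamma+Cq\big\||A'y|_\infty\big\|_\gamma .$$
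By (3.6) again, the first term is $O(t^{-1/2}+q\sqrt{K/t})$. Taking a sufficiently high moment of each coordinate bounds the second by $CqK(\sqrt{K/t}+qK)$. ∎

Order the columns so that the heavy ones come first. Let $k_0$ be their number, and let $X_H$ be the matrix they form. Let $\Omega$ be the event that $k_0\le N\phi$ and $X_H^\top\Sigma^2X_H\ge c$, for a small constant $c$.

**Lemma 6.3.** We have $\mathbb P(\Omega)\to1$. On $\Omega$ we have $\|R_{k_0}\|\le C$ for all $z\in\mathbf D_\omega$. For every deterministic $u$ with $\|u\|\le1$,
$$\mathbb E\mathbf 1_\Omega\big(|u^\top(R_{k_0}-M)u|+\|\mathsf w_{k_0}(u)-\mathsf w_0(u)\|^2\big)\le C\phi.\tag{6.3}$$

*Proof.* With probability $1-o(1)$ there are at most $N\phi$ large entries. Condition on their positions. We have $\Sigma^2\ge c\Pi$ for an orthogonal projection $\Pi$ of rank at least $cN$. We may choose $\Pi$ so that $\Pi e_i=0$ for every row $i$ containing a large entry. Then $\Pi X_H=\Pi V$, where $V$ has $k_0$ independent light columns, obtained by resampling the large entries.

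By Lemma 6.2, all diagonal entries of $V^\top\Pi V$ exceed $c$ with probability $1-o(1)$. Let $\mathring V=V-\mathbb EV$, so that $\|V-\mathring V\|\le C\phi_0$. The matrix Bernstein inequality [22] gives $\mathbb E\|\mathring V\|\le C\ell$, and
$$\mathbb E\|\mathring V^\top A\|\le C(\sqrt{k_0/N}+q)\,\ell\,\|A\|$$
for every deterministic $n\times k_0$ matrix $A$. Decoupling the columns shows that the off-diagonal part of $\mathring V^\top\Pi\mathring V$ has expected norm $O((\sqrt\phi+q)\ell^2)$. Thus $\mathbb P(\Omega)\to1$.

Now work on $\Omega$. Let $y$ be a complex unit vector with $\epsilon=\|R_{k_0}^{-1}y\|\le1$. Taking the imaginary part of $y^*R_{k_0}^{-1}y$ gives $\|\Sigma^{1/2}y\|^2\le C\epsilon$. Put $H=\Sigma^{1/2}X_H$. Multiplying $R_{k_0}^{-1}y$ by $\Sigma^{1/2}$ gives $\|\Sigma X_HH^\top y\|\le C\sqrt\epsilon$, and hence $\|H^\top y\|^2\le C\epsilon$. Returning to $y^*R_{k_0}^{-1}y$, we get $|z|\le C\epsilon$. So $\|R_{k_0}\|\le C$.

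Let $M'=((1-k_0/N)b\Sigma-z)^{-1}$, so that $M'=M+O(\phi)$. Since $\operatorname{Im}\Sigma M'\ge c\Sigma^2$, the matrix $\mathcal J=(1+H^\top M'H)^{-1}$ is bounded. With $y_u=H^\top M'u$, the Woodbury formula gives
$$u^\top(R_{k_0}-M')u=-y_u^\top\mathcal Jy_u,\qquad(R_{k_0}-M')u=-R_{k_0}Hy_u .$$
The Ward inequality and $H^\top R_{k_0}H=1-\mathcal J$ give $\|\Sigma^{1/2}R_{k_0}H\|\le C$.

Finally, (6.2) implies $\|\mathbb E[x_kx_k^\top;\ k\text{ heavy}]\|\le C\phi_0/N$ for each column in the original order. Condition on the set of heavy columns, which determines $M'$, and sum over that set. This gives $\mathbb E\mathbf 1_\Omega\|y_u\|^2\le C\phi_0$, and (6.3) follows. ∎

### 6.2. A priori bounds

We now condition on the heavy columns, work on $\Omega$, and take $k>k_0$. We treat the points $z_j$ and their conjugates together; their parameters $s_k$ are comparable. Let $\mathcal V$ consist of the vectors $v_j$, $e_i$ and $\Sigma^{1/2}e_i$.

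Let $\mathcal G_k$ be the event that $|\xi_A^\circ|\le\varepsilon_k$ and $|\xi_A'|\le\phi$ for all the matrices
$$A=B_i,\qquad A=\frac{s_k}NB_iB_j,\qquad A=\Big(\frac{s_k}N\Big)^2B_i\mathsf B_{k-1}(z_j)B_i,\tag{6.4}$$
where $B_i=B(z_i)$. Let $T$ be the first $k$ at which $\mathcal G_k$ fails or $|u^\top R_k(z_j)u'|>K$ for some $u,u'\in\mathcal V$ and some $j$.

For a pair $z_1,z_2$, write $h=h(z_1,z_2)$ and $h_k=N^{-1}\operatorname{tr}\mathsf B_k(z_1)\mathsf B_k(z_2)$. We claim that for $k<T$, and for pairs in the same half-plane,
$$|G_k|\le C\varepsilon_k,\qquad|h_k-\bar h_k|\le C\varepsilon_kN/s_k,\qquad\text{where }\bar h_k=\frac h{1-kh/N}.\tag{6.5}$$
Here $\bar h_k=O(1)$ by Lemma 3.1(4). At $k_0$ both errors are $O(\phi)$, because $R_{k_0}-M'$ is bounded and has rank at most $k_0$.

Suppose that $|G_l|\le\delta$ and $|h_l-\bar h_l|\le\delta N/s_l$ for all $l<k$, where $\delta$ is a small constant. On $\mathcal G_k$ we then have $\xi=G_{k-1}+O(\varepsilon_k)$ and, by (3.2), $\|Bx\|^2\le CN/s_k$. The increment of $h_k$ is
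$$\frac1N\operatorname{tr}\big[\mathcal K_1B_1\mathsf B_{k-1}(z_2)B_1+\mathcal K_2B_2\mathsf B_{k-1}(z_1)B_2+\mathcal K_1B_1B_2\mathcal K_2B_2B_1\big].$$
In the first two terms the leading parts of $I/N$ and $xx^\top$ cancel on $\mathcal G_k$. The third term equals $N^{-1}(x^\top B_1B_2x)^2/((1+\xi_1)(1+\xi_2))+O(N/s_k^3)$. Treating $G_k$ in the same way, we obtain
$$|G_k-G_{k-1}|\le\frac{2|h_{k-1}(z,z)|}N|G_{k-1}|+\frac{C\varepsilon_k}{s_k},$$
$$h_k-h_{k-1}=\frac{h_{k-1}^2}N+O\Big(\frac N{s_k^2}\big(\varepsilon_k+\max_j|G_{k-1}(z_j)|\big)\Big).$$
Also $\bar h_k-\bar h_{k-1}=\bar h_{k-1}^2/N+O(N^{-2})$. So the recursions for $|G_k|$ and $|h_k-\bar h_k|$ have multipliers at most $1+C/N+C\delta/s_k$. For small $\delta$, their product from step $l$ to step $k$ is at most $C(s_l/s_k)^{\alpha/16}$. Summing the errors gives (6.5), first for $G_k$ and then for $h_k$. If $C_0$ is large, this closes the induction.

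By (3.1), (3.4) and (6.5), the matrices (6.4) are $s_k$-admissible on $\{k\le T\}$. Lemma 6.2 therefore gives
$$\mathbb P_k(\mathcal G_k^c)\le C_\gamma s_k^{-\gamma}\quad\text{for every fixed }\gamma.\tag{6.6}$$

Next, let $R_k^\#=R_{k_0}+\sum_{k_0<l\le k}(R_l-R_{l-1})\mathbf 1_{l\le T}\mathbf 1_{\mathcal G_l}$. Fix $u,u'\in\mathcal V$, and put $Y_k=1+|u^\top R^\#_{k-1}u|+|u'^\top R_{k-1}^\#u'|$. On $\{k\le T\}$, the vectors $w_k(u)$ and $w_k(u')$ have squared norms $O(Y_kN/s_k)$ and coordinates $O(K)$.

On $\mathcal G_k$ we have $\xi=O(\varepsilon_k)$. So, by (3.3), (6.2) and (6.6), the increment of $u^\top R_k^\#u'$ has conditional mean $O(\varepsilon_kY_k/s_k)$. By Rosenthal's inequality for $w\cdot x$, its conditional $\gamma$-th moment is at most
$$C_\gamma\big((Y_k/s_k)^\gamma+(qK)^{2\gamma-2}Y_k/s_k\big).$$
The martingale Rosenthal inequality now yields
$$\Big\|\max_{l\le k}|u^\top(R_l^\#-R_{k_0})u'|\Big\|_\gamma\le C_\gamma\varepsilon_k\big\|\max_lY_l\big\|_\gamma .$$
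Take $u=u'$ first, and absorb the right side, which is finite. This is possible when $s\ge C_0$; only finitely many $\gamma$ are needed. We obtain
$$\big\|\max_lY_l\big\|_\gamma\le C_\gamma,\qquad\|u^\top(R^\#_k-R_{k_0})u'\|_\gamma\le C_\gamma\varepsilon_k,\qquad\mathbb P(T\le N)\le C/s.\tag{6.7}$$
The last bound follows from the first two, (6.6), and a union bound over $\mathcal V^2$.

From now on every $k$-th term carries the factor $\mathbf 1_{k\le T}$. We record two consequences.

First, let $y=w_k(v)-\mathsf w_{k_0}(v)$. Then $\mathbb E\|y\|^2\le CN/s_k$ and $\|y_i\|_\gamma\le C_\gamma\varepsilon_k$. Splitting each coordinate at $\varepsilon_k^{1/2}$ gives $\mathbb E|y|_a^a\le C\varepsilon_k^{(a-2)/2}N/s_k$ for $a\in\{p,4\}$. Averaging over the heavy columns on $\Omega$ and using (6.3), we get
$$\frac1N\sum_k\mathbb E|w_k-\mathsf w_0|_a^a\le Cs^{-c}.\tag{6.8}$$

Second, Lemma 3.2 applies with $\sigma^2=C\sigma_k^2$, where $\sigma_k^2=1/s_k+\phi$. By (6.5), the increment of $G_k$ has conditional mean at most $C(1/N+\varepsilon_k/s_k)|G_{k-1}|+C\sigma_k^2/s_k$. Its conditional variance is at most $C\sigma_k^2/s_k^2$. These coefficients of $|G_{k-1}|$ have a bounded sum, so
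$$\|G_{k\wedge T}\|_2\le C(1/s_k+\phi\ell).\tag{6.9}$$

### 6.3. Linearization

Write $\xi^\circ=\xi_B^\circ$. On $\mathcal G_k$, (3.3) and (6.2) give
$$v^\top(R_k-R_{k-1})v=-\Delta_k^{\rm o}-\Delta_k^{\rm d}+(w\cdot\mathring x)^2\xi^\circ+e_k,$$
$$|e_k|\le C\big(|w\cdot\mathring x|^2+\|w\|^2/N\big)\big(|G_{k-1}|+\sigma_k^2+|\xi^\circ|^2\big).$$
We claim that
$$\mathbb E_k|w\cdot\mathring x|^2|\xi^\circ|^2+|\mathbb E_k(w\cdot\mathring x)^2\xi^\circ|\le C\sigma_k^2\|w\|^2/N.\tag{6.10}$$
The second expectation equals
$$2\sum_{i\ne j}w_iw_jB_{ij}\operatorname{Var}x_i\operatorname{Var}x_j+\sum_iw_i^2B_{ii}\operatorname{Var}\mathring x_i^2,$$
which has the stated size. For the first, put $\chi_i=B_{ii}(\mathring x_i^2-\mathbb E_k\mathring x_i^2)$ and expand $(w\cdot\mathring x)\xi^\circ$ as
$$\sum_{l,i,j\text{ distinct}}w_lB_{ij}\mathring x_l\mathring x_i\mathring x_j+\sum_{l\ne i}w_l\mathring x_l\chi_i+2\sum_{i\ne j}w_iB_{ij}\mathring x_i^2\mathring x_j+\sum_iw_i\mathring x_i\chi_i .$$
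By orthogonality, the first two sums have mean square $O(\sigma_k^2\|w\|^2/N)$. Centering $\mathring x_i^2$ in the third gives mean square $O(\|w\|^2(N^{-r}K/s_k+N^{-1}s_k^{-2}))$. The fourth has variance $O(K^2N^{-r}\|w\|^2)$ and squared mean $O(N^{-1}\|w\|^2\sum\mathbb E_k|\chi_i|^2)$. This proves (6.10).

By (6.6)–(6.10), the terms $e_k\mathbf 1_{\mathcal G_k}$ and the conditional means of $(w\cdot\mathring x)^2\xi^\circ\mathbf 1_{\mathcal G_k}$ contribute $O(1/s+\phi\ell^2)$ in $L^1$. By (3.5), (6.7), (6.8) and (6.1),
$$\sum_k\mathbb E|\Delta_k^{\rm o}|^2\le\frac Cs,\qquad\sum_k\mathbb E|\Delta_k^{\rm d}|^r\le CN^{-r}\sum_k\mathbb E|w_k|_p^p\le CN^{1-r}\le Cs^{-r/2}.\tag{6.11}$$

It remains to bound the centered terms $(w\cdot\mathring x)^2\xi^\circ\mathbf 1_{\mathcal G_k}$. Split $(w\cdot\mathring x)^2$ into $\Delta^{\rm d}_k$ and the rest, and use $|\xi^\circ|\le\varepsilon_k$. Estimating the first martingale in $L^r$ and the second in $L^2$ gives $O(s^{-1/2-\alpha/8})$. Together with (6.3) and (6.1), this shows that on $\Omega\cap\{T>N\}$,
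$$W_v(z)=-\sum_k(\Delta_k^{\rm o}+\Delta_k^{\rm d})+\mathcal R,\qquad\mathbb E|\mathcal R|\le Cs^{-1/2-c}.\tag{6.12}$$
Proposition 6.1 follows from (6.7), (6.11) and (6.12).

### 6.4. The covariance

Now let $s\to\infty$. For $u_1,u_2\in\mathcal V$ put
$$\Phi_k=\mathsf w_k(z_1,u_1)\cdot\mathsf w_k(z_2,u_2),\qquad\Lambda_k=\prod_{k_0<l\le k}(1+h_{l-1}/N).$$
The increment of $\Phi_k$ is
$$(B_1\mathsf w^{(2)}_{k-1})^\top\mathcal K_1w^{(1)}+(B_2\mathsf w_{k-1}^{(1)})^\top\mathcal K_2w^{(2)}+(w^{(1)})^\top\mathcal K_1B_1B_2\mathcal K_2w^{(2)}.$$
On $\mathcal G_k$ we have $\xi_j=O(\varepsilon_k)$ and $x^\top B_1B_2x=h_{k-1}+O(\varepsilon_kN/s_k)$. Up to errors of $L^1$ norm $O(\varepsilon_kN/s_k^2)$, the first two terms are therefore centered products of two linear forms in $x$. Up to the same error, the third is $h_{k-1}(w^{(1)}\cdot x)(w^{(2)}\cdot x)$. Hence, for $k<T$,
$$\Phi_k=(1+h_{k-1}/N)\Phi_{k-1}+d_k+e_k',\qquad\|d_k\|_r\le\frac{CN}{s_k^2},\qquad\|e_k'\|_1\le\frac{C\varepsilon_kN}{s_k^2},$$
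where $d_k$ is a martingale difference.

Put $\tilde s_k=\sqrt{s_k(z_1)s_k(z_2)}$. By (3.1), (6.5) and Cauchy–Schwarz,
$$|1+h_{k-1}/N|\,\tilde s_k/\tilde s_{k-1}\le1+C\varepsilon_k/s_k .$$
These factors have a bounded product, so $|\Lambda_k|\le CN/s_k$. Solve the recursion separately for the inputs $d_k$ and $e_k'$. For $d_k$, use the inequality $\mathbb E_k|y+d_k|^r\le|y|^r+C\mathbb E_k|d_k|^r$ for predictable $y$. Since $\sum s_k^{-r}+\sum\varepsilon_k/s_k\to0$, (6.3) gives
$$\mathbb E\,\mathbf 1_{k<T}\,\frac{s_k}N|\Phi_k-\Lambda_k\Phi_0|\to0\tag{6.13}$$
uniformly in $k,u_1,u_2$.

We now identify $\Lambda_k$. Put $t=k/N$. If $z_1,z_2$ lie in the same half-plane, (6.5) gives $\Lambda_k(1-th)=1+o(1)$. Otherwise, use the resolvent identity
$$R_k(z_1)-R_k(z_2)=R_k(z_1)\big[(z_1-z_2)-(1-t)(b_1-b_2)\Sigma\big]R_k(z_2)$$
and take the trace against $\Sigma/N$. The left side becomes $g_1-g_2+o(1)$. The two traces on the right are averages of $\Phi_k$ with $u_1=u_2=e_i$ and with $u_1=u_2=\Sigma^{1/2}e_i$. Their coefficients are $O(s_k/N)$. By (6.13), the right side is, up to $o(1)$ in probability,
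$$\frac{\Lambda_k}N\operatorname{tr}\Sigma M_1\big[(z_1-z_2)-(1-t)(b_1-b_2)\Sigma\big]M_2=\Lambda_k(g_1-g_2)(1-th).$$
Here we used $b_1-b_2=-b_1b_2(g_1-g_2)$. Since $|g_1-g_2|\ge c$, we again have $\Lambda_k(1-th)\to1$ in probability, uniformly in $k$.

Lemma 3.1(1) gives $|1-th|\ge cs_k/N$. Using (6.7) for uniform integrability, and $\int_0^1(1-th)^{-2}dt=(1-h)^{-1}$, we conclude that
$$\frac{2\eta}N\sum_k(w_k^{(1)}\cdot w_k^{(2)})^2=\frac{2\eta\,\Phi_0^2}{1-h}+o_{\mathbb P}(1).\tag{6.14}$$

*Proof of Theorem 2.7.* Passing to subsequences, assume that $\eta\Gamma$ converges and that either $\eta\to0$ or $\eta\asymp1$. The second case forces $p=4$. By (6.8), replacing $w_k$ by $\mathsf w_0$ in $\Delta_k^{\rm d}$ changes the sum in (6.12) by $o(s^{-1/2})$ in $L^r$. Make this replacement.

If $\eta\to0$, split the entries at $a/\sqrt N$, with $a$ fixed. The bounded parts contribute $O(a^2N^{-1/2})=o(s^{-1/2})$ to $\sum\Delta_k^{\rm d}$. By $(\mathrm M_p)$, the other parts have $L^r$ norm at most $\delta(a)N^{1/r-1}$, where $\delta(a)\to0$ as $a\to\infty$. So $\sum\Delta_k^{\rm d}$ is negligible.

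If $\eta\asymp1$, the variables $|N\Delta_k^{\rm d}|^2$ are uniformly integrable, which gives Lindeberg's condition. In both cases the off-diagonal terms satisfy Lyapunov's condition, since $s^r\sum\mathbb E|\Delta_k^{\rm o}|^p\le Cs^{1-r}$.

The diagonal and off-diagonal parts are conditionally uncorrelated. The conditional covariance of the off-diagonal parts is
$$\frac2{N^2}\Big[(w^{(1)}\cdot w^{(2)})^2-\sum_i(w_i^{(1)}w_i^{(2)})^2\Big],$$
up to an error $O(\phi_0\|w^{(1)}\|^2\|w^{(2)}\|^2/N^2)$. By (6.8), the subtracted term contributes $-2\eta\sum_i(\mathsf w_i^{(1)}\mathsf w_i^{(2)})^2+o_{\mathbb P}(1)$ after normalization. When $\eta\asymp1$, the diagonal parts contribute $\eta\sum_i(\kappa_i+2)(\mathsf w_i^{(1)}\mathsf w_i^{(2)})^2+o(1)$. With (6.14), the total is $\eta\Gamma+o_{\mathbb P}(1)$. The martingale CLT completes the proof. ∎

## 7. CLT for general functions

We drop the index $v$. Let $P_\eta$ be the Poisson kernel, and put
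$$D_\eta(x)=P_\eta*D(x)=\frac1\pi\int_{-\infty}^x\operatorname{Im}W(x'+i\eta)\,dx' .$$

**Lemma 7.1.** Let $\bar U\ge U$ be harmonic on $\mathbb C_+$, and put $\mathsf m=\min(|W|,\bar U)$. For $z=x+i\eta$,
$$\mathsf m(z)\le C\eta^{-2}\int_{|z'-z|\le\eta/2}\mathsf m(z')\,d^2z'.\tag{7.1}$$
If $0<\eta_-\le\eta_+$ and $|W|\le\bar U$ at $x+i\eta_+$, then
$$|D(x)-D_{\eta_+}(x)|\le C\eta_-\bar U(x+i\eta_-)+C\int_{\eta_-/2}^{2\eta_+}\frac{dy}y\int_{|x'-x|\le y}\mathsf m(x'+iy)\,dx'.\tag{7.2}$$

*Proof.* By Harnack's inequality, $\bar U\asymp\bar U(z)$ on the disc in (7.1). Also $|W'|\le(|W|+2\bar U)/\operatorname{Im}z$. If $|W(z)|\le\bar U(z)$, it follows that $|W|\le C\bar U$ on the disc, and the mean value inequality gives (7.1). Otherwise $\mathsf m\ge c\bar U(z)$ on a concentric disc of radius $c\eta$, which again gives (7.1).

For real $t$ we have
$$\Big|\mathbf 1_{t\le0}-\frac1\pi\operatorname{arccot}\frac t\eta+\frac1\pi\frac{\eta t}{t^2+\eta^2}\Big|\le\frac{C\eta^2}{t^2+\eta^2}.$$
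Integrating gives $|D(x)-D_\eta(x)|\le C\eta(|W|+\bar U)(x+i\eta)$. Moreover, $\partial_\eta D_\eta=\pi^{-1}\operatorname{Re}W$.

Let $\eta_*\ge\eta_-$ be minimal such that $|W|\le\bar U$ on $x+i[\eta_*,\eta_+]$. The left side of (7.2) is at most
$$\int_{\eta_*}^{\eta_+}\mathsf m(x+i\eta)\,d\eta+C\eta_*\bar U(x+i\eta_*).$$
If $\eta_*>\eta_-$, then $\bar U=\mathsf m$ at $x+i\eta_*$. Now apply (7.1). ∎

*Proof of Theorem 2.2.* We have $\int\operatorname{Im}W(x+i\eta)\,dx=0$ and $\operatorname{Im}W\ge-U$. Hence, for $N^{-1/2+c}\le\eta\le1$, Proposition 5.1 and Lemma 3.1(2) give
$$\mathbb E\int|\operatorname{Im}W(x+i\eta)|\,dx\le2\int\mathbb E\min(|W|,U)\,dx\le\frac C{\sqrt N\eta}.\tag{7.3}$$

Take a Littlewood–Paley decomposition $f=\sum_{j\ge0}f^{(j)}$, so that $\|f^{(j)}\|_\infty\le C2^{-j(1+a)}$. For $\chi\in C_c^\infty$, the multiplier $e^{|t|}\chi(t)$ has an integrable kernel. Therefore $f^{(j)}=P_{2^{-j}}*\tilde f^{(j)}$ with $\|\tilde f^{(j)}\|_\infty\le C2^{-j(1+a)}$. By (7.3),
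$$\mathbb E|Z_{1,0}(v,f^{(j)})|\le C2^{-ja}\qquad\text{for }2^j\le N^{1/2-c}.$$
The remaining pieces have total supremum norm $o(N^{-1/2})$ if $c$ is small.

So it suffices to treat a fixed partial sum. This has the form $P_{\eta}*\tilde f$, with $\eta$ fixed and $\tilde f\in C_0(\mathbb R)$. Approximate $\tilde f$ uniformly by finite combinations of translated Poisson kernels, and use (7.3) again. This reduces the problem to the values of $W$ at finitely many fixed points, where Theorem 2.7 applies.

By Lemma 3.1(3), $\int\|\mathcal W(x+i\eta)\|_2\,dx\le C/\eta$ for all $\eta>0$. The same decomposition therefore shows that $\mathscr G(v,f)$ exists, and that it admits the same approximations uniformly in $N$. ∎

*Proof of Theorem 2.3.* We have $m'=m^2/(1-h(z,z))$. The proof of Lemma 3.1(4) bounds this as long as $|z|\asymp1$ and $\operatorname{Im}m\ge c$. By continuity, $m$ is uniformly Lipschitz on a fixed half-disc around $E$, and that half-disc lies in some $\mathbf D_\omega$.

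Take $\bar U=U+1\asymp1$. By (7.1) and Proposition 6.1, the analytic functions $\sqrt{N\eta}\,W(E+\eta\,\cdot)$ are tight on compact subsets of $\mathbb C_+$. Theorem 2.7 identifies their limits. At the points $E+\eta\zeta$ and $E+\eta\zeta'$, the covariance $\eta\Gamma$ tends to zero if $\zeta,\zeta'$ lie in the same half-plane. If $\operatorname{Im}\zeta>0>\operatorname{Im}\zeta'$, it equals
$$\frac{2\pi i}{\zeta-\zeta'}\cdot\frac{2\rho(E)}{E^2}\Big(v_i^\top\frac\Sigma{|1+m(E)\Sigma|^2}v_j\Big)^2+o(1).$$
This is the covariance of the Stieltjes transforms of white noises with covariance (2.3).

Now $Z_{\eta,E}(v,f)=-\sqrt{N/\eta}\int D(E+\eta t)\,df(t)$. Fix $\delta\in(0,1)$. Replacing $D$ by $D_{\delta\eta}$ gives
$$\frac1\pi\int f(t)\operatorname{Im}\sqrt{N\eta}\,W(E+\eta(t+i\delta))\,dt .$$
These variables are jointly asymptotically Gaussian, with covariance (2.3) for the functions $P_\delta*f_j$.

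Apply (7.2) with $\eta_+=\delta\eta$ and $\eta_-=2C_0/N$. By tightness, its hypothesis holds for all $x\in E+\eta\operatorname{supp}f$ with probability $1-o(1)$. On that event intersected with $\Omega$, Proposition 6.1 bounds the expected replacement error by $C((N\eta)^{-1/2}+\sqrt\delta)$. Let $N\to\infty$ and then $\delta\to0$. ∎

*Proof of Theorem 2.4.* Take $\bar U=U$, and fix a small $\eta_+$. By (7.1) and Proposition 5.1, $\sqrt NW$ is tight on compact subsets of $\mathbb C_+$. In particular, the hypothesis of (7.2) holds for all $x\in J$ with probability $1-o(1)$.

For $x\le-1$ we have $|\operatorname{Im}W(x+i\eta_+)|\le C\,\mathsf m$. Hence
$$\sqrt N\,\mathbb E\int_{-\infty}^{-a}|\operatorname{Im}W(x+i\eta_+)|\,dx\le C/a\qquad(a\ge1),$$
and the same bound holds for $\mathcal W$. By Theorem 2.7, $\sqrt ND_{\eta_+}$ is therefore $C$-tight on $J$, and it is asymptotically distributed as the corresponding integral of $\mathcal W$.

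By (2.4) and Lemma 3.1, $\|\mathcal W(x+iy)\|_2\le C\sqrt{U/y}\le Cy^{-3/4}$. Integrating in $y$ shows that $\mathscr G(v,\mathbf 1_{(-\infty,x]})$ exists. It differs from its smoothed version by $O(\eta_+^{1/4})$ in $L^2$. It remains to prove that, for every $\epsilon>0$,
$$\sqrt N\sup_J|D-D_{\eta_+}|\le C\epsilon+\Xi,\qquad\limsup_N\mathbb E\,\Xi\le C\eta_+^{1/8},\tag{7.4}$$
on the event where (7.2) applies.

The function $yU(x+iy)$ increases in $y$, and it tends to $0$ as $y\downarrow0$ by (2.4). Choose $\eta_-(x)$ where it equals $\epsilon N^{-1/2}$. By Harnack's inequality, the integral in (7.2) involves only points $z=x'+iy$ with $yU\ge c\epsilon N^{-1/2}$. At these points, (2.4) gives
$$\Psi^2\le\frac C{NyU}\le C_\epsilon N^{-1/2},\qquad y\ge\frac{c\epsilon|z|^{1/2}}{\sqrt N},\qquad\frac{U\sqrt N}{s_0}\le\frac{C}{\sqrt N|b|}\le\frac C{\sqrt{N|z|}} .$$
Apply Proposition 5.1, and restrict all integrals below to these points. For fixed $y$, put $I_j(y)=\sup_{x\in J}y^{-1}\int_{|x'-x|\le y}U\zeta_j\,dx'$. Hölder's inequality gives
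$$\mathbb EI_1\le C\Big(\frac1y\int U^4\Psi^4\Big)^{1/4}\le\frac{Cy^{-7/8}}{\sqrt N},$$
$$\mathbb EI_2\le C\Big(\frac1y\int U^2\Big(\frac N{s_0^2}+\Psi^{9/4}\Big)\Big)^{1/2}\le C\sqrt{\frac{\log(2/y)}{Ny}}+\frac{C_\epsilon N^{-1/32}}{\sqrt N\,y}.$$
Here we used $\int U\,dx'\le\pi$ and $U\le Cy^{-1/2}$. Since $y\ge c\epsilon^2/N$, integrating in $y$ gives $N^{-1/2}(C\eta_+^{1/8}+o(1))$. Finally,
$$\int\mathbb EI_3\,dy\le o(1)\iint\frac{dy\,dx'}{Ny^2}\le\frac{o(1)}{\epsilon\sqrt N}\int\frac{dx'}{|x'|^{1/2}}=o(N^{-1/2}),$$
because $x'$ ranges over a bounded set. This proves (7.4). ∎

*Proof of Corollary 2.5.* Put $d_N=n/N$. Now $M$ is a scalar, $g=d_NM$, and $d_NzM^2+(z+d_N-1)M+1=0$. The function $\varpi=\sqrt{d_Nz}\,M$ satisfies
$$\varpi+\varpi^{-1}=-d_N^{-1/2}\big(\sqrt z-(1-d_N)/\sqrt z\big)\notin\mathbb R .$$
Thus $|\varpi|\ne1$ on $\mathbb C_+$. Since $\varpi\to0$ at $i\infty$, we have $|\varpi|<1$. So (2.4) holds for $J=[-1,5]$. Moreover,
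$$\Gamma=\frac2{d_N}\Big(\frac{M_1-M_2}{z_1-z_2}-M_1M_2\Big)+o(1).$$
This is the covariance of the Stieltjes transform of $\sqrt{2/d}\;d(\mathbb B\circ F_d)$. For $x\ge5$ we have $|D(x)|\le|D(5)|$. Theorem 2.4 therefore gives the first claim.

Let $F_n=n^{-1}\sum_iF_{e_i}$ be the eigenvalue distribution function, and let $W^{\rm av}=n^{-1}\sum_iW_{e_i}$. Then $|W^{\rm av}|/U=|G_N|/\theta$, so (5.1) gives
$$\big\|\min(|W^{\rm av}|/U,1)\big\|_2\le C\ell^2/(N\eta U).$$
Repeat the proof of Theorem 2.4 with this bound in the role of $\zeta_2$. The Gaussian limit is now zero, so $\sqrt n\sup|F_n-F_{c,v}|\to0$ in probability.

Hence $\mathbb X_n\circ F_n=\sqrt{n/2}\,(F_v-F_n)\Rightarrow\mathbb B\circ F_d$. The jumps of $F_v$ and $F_n$ are all $o_{\mathbb P}(n^{-1/2})$. Therefore, uniformly in $t$ and in the choice of eigenbasis,
$$\mathbb X_n(t)=\mathbb X_n(F_n(\mu_{\lceil nt\rceil}))+o_{\mathbb P}(1),\qquad F_d(\mu_{\lceil nt\rceil})=t+o_{\mathbb P}(1).$$
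The second claim follows from the continuity of $\mathbb B$. ∎

*Proof of Proposition 2.6.* Choose $t$ with $(N\eta)^{-1/2}\ll t^2\ll N^{2/p-1}$. Let all rows except the first be Gaussian. Let each $x_{1k}$ equal $\pm t$ with probability $1/(2N)$ each, and otherwise have law $\mathcal N(0,\sigma^2/N)$, where $(1-1/N)\sigma^2+t^2=1$. Since $N^{p/2-1}t^p\to0$, condition $(\mathrm M_p)$ holds.

With probability tending to $1/e$, no entry takes the values $\pm t$. Conditionally on this event, $Q$ is a Gaussian sample covariance matrix with population $\operatorname{diag}(\sigma^2,1,\dots,1)$. By Theorem 2.2 or 2.3, the statistic centered by the law of that population is tight.

This change of population alters the equation for $m$ by $O(1/N)$. By Lemma 3.1(4) and the implicit function theorem, it alters $b$ by $O(1/N)$ on $[3/2,5/2]$. So $e_1^\top Me_1$ changes there by $t^2bM^2+o(t^2)$. The quadratic equation for $M$ gives
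$$\operatorname{Im}(bM^2)(x)=(1-x)\operatorname{Im}M(x)/d_N\le-c\qquad(3/2\le x\le5/2).$$
Take a nonzero $f\ge0$ supported in $[-1/2,1/2]$. The two centerings of $Z_{\eta,2}(e_1,f)$ then differ by at least $c\sqrt{N\eta}\,t^2$, which tends to infinity. ∎
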